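\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\VLP}{\overline{V}}
\newcommand{\tV}{\tilde V}
\newcommand{\tQ}{\tilde Q}
\newcommand{\rnd}{\mathrm{round}}
\newcommand{\dW}{d_W}
\newcommand{\LS}{\Lambda_\Sigma}
\allowdisplaybreaks

\title{Beating the $1/\sqrt N$ Optimality Gap in Every Discounted Restless Bandit,\\ and Why the Exponent $1/2$ Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

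\begin{abstract}
We study Restless Multi-Armed Bandits (RMABs) with $N$ identical arms, under discounting or over a finite horizon $H$. In both models the best optimality gap known for efficient policies on general instances is $\cO(1/\sqrt N)$ per arm. We determine how far this can be improved.
First, for every instance and every $\varepsilon>0$ we construct a policy with gap at most $\varepsilon/\sqrt N$. For a fixed number of states per arm, it runs in time polynomial in $\log N$, $1/\varepsilon$, and $H$ or $1/(1-\beta)$, where $\beta$ is the discount factor. No non-degeneracy, uniqueness or ergodicity is assumed.
Second, for every rational $\beta$ there is one fixed arm for which reaching a gap $N^{-1/2-\delta}$ is PSPACE-hard, for every $\delta>0$, when $N$ is given in binary. So policies running in time $\mathrm{polylog}(N)$ can gain any polylogarithmic factor over $1/\sqrt N$ but, unless $\mathrm P=\mathrm{PSPACE}$, no power of $N$.
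Third, the optimal value of every instance equals the fluid bound minus $\gamma/\sqrt N+o(1/\sqrt N)$, and we give a variational formula for $\gamma$.
\end{abstract}

\section{Introduction}

In a Restless Multi-Armed Bandit (RMAB) \cite{whittle}, a controller operates $N$ Markov decision processes, called arms, and pulls a fraction $\alpha$ of them in each period. When the arms are identical and have $S$ states, the system is described by $S$ counts, that is, by $\cO(S\log N)$ bits. Dynamic programming over these counts takes $N^{\Theta(S)}$ steps. Scalable policies instead solve a fluid Linear Program (LP), whose cost is polynomial in $\log N$. The basic question is how much reward such scalability must cost.

\textbf{Optimality gap.} Over a finite horizon, LP-based policies lose $\cO(1/\sqrt N)$ per arm on every instance \cite{brownsmith}. If the LP is non-degenerate, the loss drops to $\cO(1/N)$ \cite{zf21,brownzhang} and can be made exponentially small \cite{ggy}. Yan, Wang and Ying \cite{ywy} observed that degeneracy is common and that LP-based policies can then lose $\Theta(1/\sqrt N)$. They add Gaussian noise to the fluid model and report a gap of $\tilde\cO(1/N)$ for a fixed horizon, provided that the LP has a unique solution.

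\textbf{Discounting and long horizons.} In the discounted model, the gap $\cO(1/\sqrt N)$ is known for all instances \cite{zf22}; see also \cite{ghosh,brownzhang}. To our knowledge no general improvement is known. The method of \cite{ywy} does not extend to this model, for two reasons. It searches a neighborhood of one LP solution, whose radius grows exponentially with the horizon, while discounting requires a horizon of order $\log N$. It also fixes the noise covariance at that solution, while different optimal solutions can carry different amounts of noise. This leaves the general form of the question raised in \cite{ywy}:

\begin{center}
\emph{Can an efficient policy beat the $1/\sqrt N$ gap on every RMAB, and by how much?}
\end{center}

\textbf{Contributions.} We answer both parts.
\begin{itemize}[leftmargin=1.5em]
\item We give a policy with gap $\varepsilon/\sqrt N$ for every discounted or finite-horizon RMAB (Theorem~\ref{thm:scheme}). For fixed $S$, its running time is polynomial in $\log N$, $1/\varepsilon$ and the effective horizon. It extends to weakly coupled MDPs with several actions and budgets.
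\item We show that the exponent $1/2$ cannot be improved (Theorem~\ref{thm:hard}). For one fixed discounted arm, a gap of $N^{-1/2-\delta}$ is PSPACE-hard to reach. In particular, unless $\mathrm P=\mathrm{PSPACE}$, the rate $\tilde\cO(1/N)$ has no general counterpart under discounting.
\item We prove that $\sqrt N$ times the distance between the LP bound and the optimal value converges for every instance, and we identify the limit (Theorem~\ref{thm:law}).
\end{itemize}
Table~\ref{tab} places these results among the earlier ones.

\begin{table}[h]
\centering
\caption{Optimality gaps per arm for identical arms.}\label{tab}
\begin{tabular}{llll}
\toprule
Reference & Model & Gap & Condition\\
\midrule
\cite{brownsmith} & finite horizon & $\cO(1/\sqrt N)$ & none\\
\cite{ggy} & fixed horizon & $e^{-\Omega(N)}$ & non-degeneracy\\
\cite{ywy} & fixed horizon & $\tilde\cO(1/N)$ & unique LP solution\\
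\cite{zf22} & discounted & $\cO(1/\sqrt N)$ & none\\
Theorem~\ref{thm:scheme} & discounted or finite horizon & $\varepsilon/\sqrt N$ & none\\
Theorem~\ref{thm:hard} & discounted & $N^{-1/2-\delta}$ is PSPACE-hard & one fixed arm\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Additional related work.} For average reward, gaps below $1/\sqrt N$ are known under non-degeneracy and stability conditions \cite{hong24,hong26}. We do not treat that criterion. State aggregation \cite{whitt} and dual dynamic programming \cite{lan} have bounds that are polynomial in the inverse of the \emph{absolute} accuracy in fixed dimension, which here means polynomial in $N$. The approximation scheme of \cite{halman} is for scalar states. The hardness theorem of \cite{pt} concerns exact optimization with the arms as part of the input.

We borrow several ideas. Approximating an RMAB by a Gaussian system is due to \cite{ywy}, although we use none of the results of that paper. Our cells are built from the barycentric spanners of \cite{ak}, and truncation at horizon $\cO(\log N)$ is as in \cite{zf22}. The reduction uses the base-four encoding of \cite{ss} and a game against nature in the sense of \cite{papa}.

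\textbf{Notational convention.} The norm $\|\cdot\|$ is the $\ell_1$ norm, and $\dW$ is the associated Wasserstein-1 distance. Logarithms are in base $2$, and $C$ denotes an absolute constant that may change between lines. Bars mark fluid quantities and tildes mark Gaussian ones. Throughout, $\sigma:=1/\sqrt N$.

\section{Problem formulation}\label{sec:model}

\textbf{RMAB model.} An arm has states $s\in\{1,\dots,S\}$, actions $a\in\{0,1\}$, known kernels $P_h(\cdot\mid s,a)$ and rewards $r_h(s,a)\in[0,\rho_h]$, for $1\le h\le H$. We consider two cases.
\begin{itemize}[leftmargin=1.5em]
\item \emph{Finite horizon:} $H<\infty$ and $\rho_h=1$.
\item \emph{Discounted:} $H=\infty$, $P_h=P$, $r_h=\beta^{h-1}r$ and $\rho_h=\beta^{h-1}$, with $0<\beta<1$.
\end{itemize}
Put $\Lambda_h=\sum_{g\ge h}\rho_g$ and $\LS=\sum_h\Lambda_h$. Both are finite.

Exactly $\alpha N$ arms are pulled in each period, where $\alpha N$ is an integer. The arms then move independently. The state of this \emph{$N$-system} is the vector $x$ of fractions of arms in each state. It lies in the simplex $\Delta$, and more precisely in $\Delta_N=\Delta\cap N^{-1}\mathbb Z^S$. An action is the vector of fractions in each state-action pair. Let
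\[
\cY=\Big\{y\in\R_{\ge0}^{2S}:\ \sum_{s,a}y(s,a)=1,\ \sum_s y(s,1)=\alpha\Big\},\qquad \cY_N=\cY\cap N^{-1}\mathbb Z^{2S},
\]
and define the linear maps
\[
\mu(y)=y(\cdot,0)+y(\cdot,1),\qquad \phi_h(y)=\sum_{s,a}y(s,a)P_h(\cdot\mid s,a).
\]
An action $y\in\cY_N$ is feasible at $x$ if $\mu(y)=x$. The next state is $\phi_h(y)+\xi^N_h(y)$, where $N\xi^N_h(y)$ is a centered sum of independent multinomial vectors with $Ny(s,a)$ trials and probabilities $P_h(\cdot\mid s,a)$. The optimal values per arm satisfy
\[
V^N_h(x)=\max_{y\in\cY_N,\ \mu(y)=x}Q^N_h(y),\qquad
Q^N_h(y)=r_h\cdot y+\E V^N_{h+1}\big(\phi_h(y)+\xi^N_h(y)\big),
\]
with $V^N_{H+1}=0$ if $H<\infty$. The \emph{optimality gap} of a policy at $x$ is $V^N_1(x)$ minus its expected reward per arm.

In statements about computation, all data are rational, and $N$ and the counts $Nx$ are written in binary. A policy outputs the counts $Ny$. We write $L$ for the total input length.

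\textbf{Fluid approximation.} Fix the initial state $x$. A \emph{path} is any sequence $\tau=(\tau_h)_h\in\cY^H$. Its \emph{defects} are
\[
e_1(\tau)=\mu(\tau_1)-x,\qquad e_h(\tau)=\mu(\tau_h)-\phi_{h-1}(\tau_{h-1})\quad(h\ge2).
\]
The fluid LP maximizes $\sum_h r_h\cdot\tau_h$ over paths with zero defects. Let $\VLP$ be its value and $\cZ$ its set of optimal paths. We also use the penalized objective and its tails,
\[
F(\tau)=\sum_{h}\big(r_h\cdot\tau_h-\Lambda_h\|e_h(\tau)\|\big),\qquad
F_{>h}(\tau)=\sum_{g>h}\big(r_g\cdot\tau_g-\Lambda_g\|e_g(\tau)\|\big).
\]
By Lemma~\ref{lem:lip}, the maximum of $F$ is $\VLP$ and is attained exactly on $\cZ$.

\section{Gaussian approximation and cell-based policy}\label{sec:policy}

\subsection{Gaussian system with controlled covariance}

Let $g_{h,s,a}$ be independent centered Gaussian vectors in $\R^S$. The covariance of $g_{h,s,a}$ is $\mathrm{diag}(p)-pp^\top$ with $p=P_h(\cdot\mid s,a)$. For $y\ge0$ put
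\[
G_h(y)=\sum_{s,a}\sqrt{y(s,a)}\,g_{h,s,a},\qquad G_0=0 .
\]
A random path $Y$ is \emph{adapted} if each $Y_h$ is a function of the vectors $g_{h',s,a}$ with $h'<h$. The value of the Gaussian system at noise level $t>0$ is
\begin{equation}\label{eq:gauss}
\tV^t_1(x)=\sup_{Y\text{ adapted}}\E\sum_h\Big(r_h\cdot Y_h-\Lambda_h\big\|e_h(Y)-tG_{h-1}(Y_{h-1})\big\|\Big).
\end{equation}
Define $\tV^t_h$ in the same way from period $h$ on. For all $x\in\R^S$, dynamic programming gives
\begin{equation}\label{eq:bell}
\tV^t_h(x)=\max_{y\in\cY}\big\{\tQ^t_h(y)-\Lambda_h\|\mu(y)-x\|\big\},\qquad
\tQ^t_h(y)=r_h\cdot y+\E\tV^t_{h+1}\big(\phi_h(y)+tG_h(y)\big).
\end{equation}
We omit the superscript when $t=\sigma$.

In contrast to \cite{ywy}, the covariance depends on the action, and feasibility is enforced by a penalty. The penalty makes $\tV^t_h$ automatically $\Lambda_h$-Lipschitz. Lemma~\ref{lem:compare} shows that this system is within $\cO(\log N/N)$ of the $N$-system. The difficulty is to solve it: the problem is not concave, and we need accuracy $\varepsilon\sigma$.

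\subsection{Cell-based policy}\label{sec:cells}

We first describe a planner for a finite horizon, so $\Lambda_h=H-h+1$. Its input is a state $x\in\Delta_N$ and an integer $m$ with $4SH\le m\le N$. Put
\[
k=\lceil\sqrt{Nm}\,\rceil,\qquad b=2m/k,\qquad \delta=m^{-2}.
\]
Then $\sigma\sqrt m\le b\le2\sigma\sqrt m$.

\textbf{Reference paths.} Consider the nearly optimal paths and their projections,
\[
\cK=\{\tau\in\cY^H: F(\tau)\ge\VLP-4H^2b\},\qquad \cK_h=\{\tau_h:\tau\in\cK\}.
\]
For each $h$ we compute paths $\tau^j\in\cK$, $j\in J_h$, with two properties. The vectors $(\tau^j_h)_{j\in J_h}$ form a basis of the linear span of $\cK_h$. In this basis, the coordinates $a_j(y)$ of every $y\in\cK_h$ lie in $[-2,2]$. The index sets $J_h$ are disjoint and have size at most $2S$. Let
\[
\theta=\delta\sum_h|J_h|\le\frac1{2m},\qquad p_h(y)=\sum_{j\in J_h}a_j(y)F_{>h}(\tau^j).
\]
We call the linear function $p_h$ the \emph{price}. Note that $p_H=0$.

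\textbf{Cells.} A \emph{cell} of period $h$ is a nonempty set of the form
\[
B=\{y\in\cY\cap\mathrm{span}\,\cK_h:\ i_j\delta\le a_j(y)\le(i_j+1)\delta\ \text{ for all }j\in J_h\},
\]
with integers $-2m^2\le i_j<2m^2$. The cells cover $\cK_h$, and there are at most $(4m^2)^{2S}$ of them.

Pick a point $y_B$ in each cell. Let $U_B$ be a sum of independent multinomial vectors with $\lfloor m\,y_B(s,a)\rfloor$ trials and probabilities $P_h(\cdot\mid s,a)$. The \emph{cell noise} is $\xi_B=(U_B-\E U_B)/k$. It takes at most $(m+1)^S$ values and satisfies $\|\xi_B\|\le b$.

\textbf{Recursion.} Set $W_H(B)=0$, and define backward in $h$
\begin{align}
\hat Q_h(y,B)&=r_h\cdot y+p_h(y)+W_h(B)\qquad(y\in B),\nonumber\\
f_h(B,z)&=\max_{B'}\ \max_{y^+\in B,\ y'\in B'}\Big\{\hat Q_{h+1}(y',B')-\Lambda_{h+1}\|\mu(y')-\phi_h(y^+)-z\|-p_h(y^+)\Big\},\label{eq:rec}\\
W_h(B)&=\E f_h(B,\xi_B).\nonumber
\end{align}
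Here $B'$ ranges over the cells of period $h+1$. The inner maximum is an LP in $\cO(S)$ variables. Finally let
\begin{equation}\label{eq:root}
\hat V=\max_{B,\ y\in B}\big\{\hat Q_1(y,B)-\Lambda_1\|\mu(y)-x\|\big\},
\end{equation}
where $B$ ranges over the cells of period $1$.

\begin{algorithm}[h]
\caption{Planner}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} a finite-horizon RMAB, a state $x\in\Delta_N$, an integer $m\ge4SH$
\State If $N<m$, solve the $N$-system exactly, return its value and an optimal action, and stop
\State Compute the reference paths, the cells and the laws of the cell noises
\State Run \eqref{eq:rec}, and let $y$ attain the maximum in \eqref{eq:root}
\State $Y\gets(1-\theta)y+\delta\sum_j\tau^j_1$, summing over all reference paths
\State Return $\hat V$ and the feasible action $\rnd(Y,x)$ of Appendix~\ref{app:basic}
\end{algorithmic}
\end{algorithm}

The \emph{cell-based policy} calls Algorithm~\ref{alg} in every period, from the current state. In the finite-horizon case it plans over the remaining periods. In the discounted case it plans over a truncated horizon. The parameters are given in Appendix~\ref{app:final}.

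\subsection{Illustration on an example with many fluid solutions}

Take two states, $H=2$, $\alpha=1/2$ and $x=(1/2,1/2)$. The only nonzero reward is $r_2(1,1)=1$. Let
\[
P_1(1\mid1,1)=0.1,\qquad P_1(1\mid2,0)=0.9,\qquad P_1(1\mid1,0)=P_1(1\mid2,1)=0.5 .
\]
The first action is determined by $u=y(1,1)\in[0,1/2]$. For every $u$, the next fraction $X$ of arms in state $1$ has mean $1/2$, so every $u$ is optimal in the LP. Its variance is $v(u)/N$ with $v(u)=0.25-0.32u$. The true reward is therefore
\[
\E\min\{1/2,X\}=\tfrac12-\sigma\sqrt{v(u)/2\pi}+o(\sigma).
\]
A policy that stays near the LP solution $u=0$ loses about $0.2\sigma/\sqrt{2\pi}$ against $u=1/2$.

\paragraph{Some insights.} The example shows that a good policy must search over distances of order one along the optimal face of the LP. Across that face it must resolve distances of order $\sigma$. A uniform grid that does both has $N^{\Theta(S)}$ points. Our cells follow the shape of $\cK_h$, so their number does not depend on $N$.

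Cells alone are not enough, because the value function can have kinks and boundary layers inside a cell. Recursion \eqref{eq:rec} avoids approximating it pointwise. It lets the controller revise its action to any $y^+$ in the same cell \emph{after} seeing the noise, at price $p_h$. Since the controller may decline to revise, this relaxation is at least as good as the true problem.

The revisions can also be carried out. Keep a reserve of mass $\delta$ on each reference path. A revision within a cell is then only a change of bookkeeping between the reserve and the other arms, and $p_h$ is exactly what the reserve loses. Each reference path is used for this purpose in a single period, so errors add up over time and do not multiply.

\section{Main theoretical results}

\subsection{An approximation scheme for every instance}

\begin{theorem}[Approximation scheme]\label{thm:scheme}
For every RMAB, every $N$ and every $\varepsilon\in(0,1]$, the cell-based policy has optimality gap at most $\varepsilon/\sqrt N$ at every initial state. It is deterministic and computes each action in time
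\[
\Big(\frac{SH}{\varepsilon}\Big)^{\cO(S)}L^{\cO(1)}\quad\text{(finite horizon)},\qquad
\Big(\frac{S\log(2N)}{\varepsilon(1-\beta)}\Big)^{\cO(S)}L^{\cO(1)}\quad\text{(discounted)}.
\]
Within the same time one obtains $V^N_1(x)$ up to an error of $\varepsilon/\sqrt N$.
\end{theorem}

The proof is in Appendix~\ref{app:scheme}. It has three steps.
\begin{itemize}[leftmargin=1.5em]
\item The Gaussian system approximates the $N$-system, and its actions can be rounded (Lemma~\ref{lem:compare}).
\item Optimal Gaussian actions stay in $\cK_h$, so the recursion loses almost nothing (Lemma~\ref{lem:complete}).
\item The reserve implements the recursion at almost no cost (Lemma~\ref{lem:sound}).
\end{itemize}

\subsection{Optimality of the exponent $1/2$}

\begin{theorem}[Hardness]\label{thm:hard}
For every rational $\beta\in(0,1)$ there is a fixed discounted arm, with rational data and $\alpha=1/2$, such that for every $\delta>0$ the following task is PSPACE-hard. Given $N$ and $x\in\Delta_N$, find a feasible action $y$ with
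\[
V^N_1(x)-Q^N_1(y)\le N^{-1/2}\,2^{-(\log N)^\delta}.
\]
A randomized polynomial-time algorithm meeting this bound in expectation would give $\mathrm{PSPACE}=\mathrm{BPP}$.
\end{theorem}

The optimality gap of a policy is at least the expected loss of its first action. Hence the two theorems combine as follows.

\begin{corollary}\label{cor}
Fix a rational $\beta\in(0,1)$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For every discounted arm and every $c>0$, a policy using $\mathrm{polylog}(N)$ time per period has gap $\cO(N^{-1/2}(\log N)^{-c})$. A policy using $o(N)$ time per period has gap $\cO(N^{-1/2-c_0/S})$, where $c_0>0$ is an absolute constant.
\item Unless $\mathrm P=\mathrm{PSPACE}$, there is a discounted arm for which no deterministic policy using $\mathrm{polylog}(N)$ time per period has gap $\cO(N^{-1/2-\delta})$ uniformly over initial states, for any $\delta>0$.
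\end{enumerate}
\end{corollary}

Part (i) is Theorem~\ref{thm:scheme} with $\varepsilon$ of order $(\log N)^{-c}$ or $N^{-c_0/S}$. Truncating the hard instance at $H=\cO(\log N)$ changes its values by at most $1/N$. So for finite horizons too, a gap $N^{-1/2-\delta}$ cannot be reached in time polynomial in $H$ and $\log N$, even for a fixed $S$, unless $\mathrm P=\mathrm{PSPACE}$.

Appendix~\ref{app:hard} proves Theorem~\ref{thm:hard}. Groups of arms act as integer registers, and the budget constraint performs arithmetic on them. Binomial fluctuations supply random bits at an amplitude just below $\sqrt N$. A further group of arms bets on the resulting computation, and its best first bet is the truth value of a quantified formula.

\subsection{The second-order term of the optimal value}

Fix the instance and the initial state $x$. An \emph{adapted fluid solution} is an adapted random path $z$ with values in $\cZ$. Freezing the covariance along $z$ gives a concave stochastic program, whose loss against the LP is
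\[
\Psi(t,z)=\VLP-\sup_{Y\text{ adapted}}\E\sum_h\Big(r_h\cdot Y_h-\Lambda_h\big\|e_h(Y)-tG_{h-1}(z_{h-1})\big\|\Big).
\]

\begin{theorem}[Second-order law]\label{thm:law}
For every discounted or finite-horizon RMAB, as $N\to\infty$ with $Nx$ and $\alpha N$ integral,
\[
V^N_1(x)=\VLP-\frac{\gamma}{\sqrt N}+o\Big(\frac1{\sqrt N}\Big),\qquad
\gamma=\inf_{z}\ \inf_{t>0}\frac{\Psi(t,z)}{t}\in\big[0,\sqrt S\LS\big],
\]
where $z$ ranges over adapted fluid solutions.
\end{theorem}

The proof is in Appendix~\ref{app:law}. If the LP solution is unique, the covariance is frozen at that solution, as in \cite{ywy}. In general the controller also chooses among fluid solutions, and the choice may depend on past noise.

\paragraph{Weakly coupled MDPs.} Theorems~\ref{thm:scheme} and~\ref{thm:law} also hold with a finite action set $\mathcal A$ and any number of constraints $\sum_{s,a}c_i(s,a)y(s,a)\le\alpha_i$, where $c_i\ge0$, $\alpha_i\ge0$ and $c_i(s,0)=0$. In the bounds, $S$ becomes $S|\mathcal A|$. Indeed, the proofs use only that $\cY$ is a polytope of probability vectors admitting the repair and rounding of Appendix~\ref{app:basic}. To repair, give the moved mass action $0$. To round, round all coordinates down and give the remaining mass action $0$.

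\section{Conclusion}

For discounted RMABs, $1/2$ is the best gap exponent that policies running in time $\mathrm{polylog}(N)$ can guarantee on all instances, unless $\mathrm P=\mathrm{PSPACE}$. At that exponent, the constant can be made arbitrarily small on every instance.

The results have limits. The exponent $\cO(S)$ makes the scheme a complexity result, and we report no experiments. The hardness is worst-case over initial states, so better rates remain possible on restricted classes such as those in Table~\ref{tab}. We do not know whether Theorem~\ref{thm:scheme} has an equally general analogue for average reward.

\appendix

\section{Rounding procedure and basic estimates}\label{app:basic}

\textbf{Repair.} Let $y\in\cY$ and $x\in\Delta$. Move mass from the states where $\mu(y)>x$ to those where $\mu(y)<x$, keeping the action of each moved piece. This gives $y'\in\cY$ with $\mu(y')=x$ and $\|y'-y\|\le\|\mu(y)-x\|$. If $y\in\cY_N$ and $x\in\Delta_N$, we can move whole arms, so that $y'\in\cY_N$.

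\textbf{Rounding.} The entries of $Ny(\cdot,1)$ have an integer sum, and so do those of $Ny(\cdot,0)$. Round each entry up or down while preserving both sums. This gives $[y]\in\cY_N$ with $\|[y]-y\|\le2S/N$, and $[y]=y$ on $\cY_N$. For $x\in\Delta_N$, let $\rnd(y,x)$ be the repair of $[y]$ to $x$. Then
\begin{equation}\label{eq:round}
\|\rnd(y,x)-[y]\|\le\|\mu(y)-x\|+2S/N .
\end{equation}

\begin{lemma}[Lipschitz bounds]\label{lem:lip}
The functions $V^N_h$, $Q^N_h$ and the fluid value function $\VLP_h$ from period $h$ on are $(\Lambda_h/2)$-Lipschitz on their domains. Every path satisfies
\[
F(\tau)\le\VLP-\tfrac12\sum_h\Lambda_h\|e_h(\tau)\|.
\]
\end{lemma}

\begin{proof}
Two actions $y,y'\in\cY_N$ can be realized so that only $N\|y-y'\|/2$ arms have different state-action pairs. Give all other arms the same transitions. The rewards then differ by at most $\rho_h\|y-y'\|/2$, and the next states by at most $\|y-y'\|$. So the bound for $V^N_{h+1}$ gives the bound for $Q^N_h$, and repair gives the bound for $V^N_h$. The fluid case is the same, since $\|\phi_h(y)-\phi_h(y')\|\le\|y-y'\|$. For $H=\infty$, pass to the limit from finite truncations.

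For the last claim, sum $\VLP\ge\VLP_1(\mu(\tau_1))-\frac12\Lambda_1\|e_1(\tau)\|$ and the inequalities
\[
\VLP_h(\mu(\tau_h))\ge r_h\cdot\tau_h+\VLP_{h+1}(\mu(\tau_{h+1}))-\tfrac12\Lambda_{h+1}\|e_{h+1}(\tau)\|. \qedhere
\]
\end{proof}

We use the following central limit theorem \cite[Theorem 2]{vv}. Take $n$ independent centered random vectors in $\R^S$ with Euclidean norm at most $2$. The Euclidean Wasserstein-1 distance between their sum and the centered Gaussian of the same covariance is at most $CS\log(2n)$.

\begin{lemma}[Noise estimates]\label{lem:noise}
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item For $y,y'\ge0$, $\ \E\|G_h(y)-G_h(y')\|\le\sqrt{S\|y-y'\|}$.
\item Let $U$ be a sum of independent multinomial vectors with $n(s,a)$ trials and probabilities $P_h(\cdot\mid s,a)$, where $\sum_{s,a}n(s,a)\le m$. Then $\dW(U-\E U,G_h(n))\le CS^{3/2}\log(2m)$.
\end{enumerate}
\end{lemma}

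\begin{proof}
We have $\|\cdot\|\le\sqrt S\|\cdot\|_2$. For (a), use $\E\|g_{h,s,a}\|_2^2\le1$ and $(\sqrt u-\sqrt v)^2\le|u-v|$. For (b), apply the central limit theorem to the individual trials.
\end{proof}

In \eqref{eq:gauss} the noise terms have mean zero. By Jensen's inequality, the objective of $Y$ is at most $F(\E Y)\le\VLP$. Taking $Y\in\cZ$ and using Lemma~\ref{lem:noise}(a) with $y'=0$ gives a lower bound. Hence
\begin{equation}\label{eq:sandwich}
\VLP-t\sqrt S\LS\le\tV^t_1(x)\le\VLP .
\end{equation}
The same two arguments give $0\le\Psi(t,z)\le t\sqrt S\LS$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $\eta_N=CS^{3/2}\LS\log(2N)/N$. For all $x\in\Delta_N$ and $y\in\cY$,
\[
|\tV_1(x)-V^N_1(x)|\le\eta_N,\qquad
Q^N_1(\rnd(y,x))\ge\tQ_1(y)-\Lambda_1\|\mu(y)-x\|-\eta_N .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:noise}, $\dW(\sigma G_h(y),\xi^N_h([y]))\le\omega_N:=CS^{3/2}\log(2N)/N$. Let $D_h=\max_{\Delta_N}|\tV_h-V^N_h|$. Since $\tV_{h+1}$ is $\Lambda_{h+1}$-Lipschitz,
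\begin{equation}\label{eq:Qdiff}
|\tQ_h(y)-Q^N_h([y])|\le D_{h+1}+\Lambda_h(2S/N+\omega_N).
\end{equation}
Together with \eqref{eq:round} and Lemma~\ref{lem:lip}, this gives
\begin{equation}\label{eq:Qround}
Q^N_h(\rnd(y,x))\ge\tQ_h(y)-\Lambda_h\|\mu(y)-x\|-D_{h+1}-\Lambda_h(4S/N+\omega_N).
\end{equation}
Maximizing \eqref{eq:Qround} over $y$ bounds $V^N_h(x)$ from below. Applying \eqref{eq:Qdiff} to an optimal action of the $N$-system bounds it from above. Thus $D_h\le D_{h+1}+\Lambda_h(4S/N+\omega_N)$.

If $H<\infty$ then $D_{H+1}=0$. If $H=\infty$ then $D_h\to0$, by \eqref{eq:sandwich} applied from period $h$. Summing over $h$ proves the first claim, and \eqref{eq:Qround} then gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:scheme}}\label{app:scheme}

The theorem follows from a guarantee for a single call of the planner.

\begin{proposition}\label{prop}
There is an absolute constant $C_0\ge2$ such that Algorithm~\ref{alg} returns a number $\hat V$ and a feasible action $\hat y$ with
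\[
\max\big\{|\hat V-V^N_1(x)|,\ V^N_1(x)-Q^N_1(\hat y)\big\}\le C_0S^{3/2}H^2m^{-1/4}\sigma .
\]
It runs in time $m^{\cO(S)}L^{\cO(1)}$.
\end{proposition}

If $N<m$, exact dynamic programming meets both claims. We therefore assume $N\ge m$ and use the notation of Section~\ref{sec:cells}. Recall that $\Lambda_h\le H$ and $\LS\le H^2$.

\subsection{Cell noise}

\begin{lemma}\label{lem:cellnoise}
Let $B$ be a cell of period $h$, and let $Y\in\cY$ be within $2\theta$ of a point of $B$. Then both $\xi_B$ and $(1-\theta)\xi_B$ are within Wasserstein distance $\omega:=CS^{3/2}m^{-1/4}\sigma$ of $\sigma G_h(Y)$.
\end{lemma}

\begin{proof}
The diameter of $B$ is at most $|J_h|\delta\le\theta$. With $n=\lfloor m y_B\rfloor$ we get $\|n/m-Y\|\le2S/m+3\theta\le4S/m$. Now make the following changes in turn.
\begin{itemize}[leftmargin=1.5em]
\item Removing the factor $1-\theta$ changes the noise by at most $\theta b\le\sigma/\sqrt m$.
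\item Replacing $1/k$ by $\sigma/\sqrt m$ changes it by at most $2m/(Nm)\le2\sigma/\sqrt m$.
\item Replacing $(\sigma/\sqrt m)(U_B-\E U_B)$ by $\sigma G_h(n/m)$ costs at most $CS^{3/2}\sigma\log(2m)/\sqrt m$, by Lemma~\ref{lem:noise}(b).
\item Replacing $n/m$ by $Y$ costs at most $2S\sigma/\sqrt m$, by Lemma~\ref{lem:noise}(a).\qedhere
\end{itemize}
\end{proof}

\subsection{The recursion is optimistic}

\begin{lemma}\label{lem:complete}
$\hat V\ge\tV_1(x)-H^2\omega$.
\end{lemma}

\begin{proof}
Call a sequence $(y_1,\dots,y_h)$ \emph{greedy} if each $y_g$ attains the maximum in \eqref{eq:bell} at a point $x_g$, where $x_1=x$ and $\|x_{g+1}-\phi_g(y_g)\|\le b$.

\paragraph{Greedy sequences stay in the cells.} Any greedy sequence extends to a greedy path $\tau$ of length $H$. We have $\|\mu(y_g)-x_g\|\ge\|e_g(\tau)\|-b$ and $\E\|\sigma G_g(y_g)\|\le\sigma\sqrt S\le b$. As $\tV_{g+1}$ is $H$-Lipschitz,
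\[
\tV_g(x_g)\le r_g\cdot y_g-\Lambda_g\|e_g(\tau)\|+\tV_{g+1}(x_{g+1})+3Hb ,
\]
where $\tV_{H+1}=0$. Summing over $g$ and using \eqref{eq:sandwich},
\[
F(\tau)\ge\tV_1(x)-3H^2b\ge\VLP-4H^2b .
\]
Thus $\tau\in\cK$, and each $y_h$ belongs to a cell.

\paragraph{Induction.} We show that for every greedy sequence ending in $y_h$ and every cell $B\ni y_h$,
\begin{equation}\label{eq:complete}
\hat Q_h(y_h,B)\ge\tQ_h(y_h)-(H-h)H\omega .
\end{equation}
For $h=H$ both sides equal $r_H\cdot y_H$. Let $h<H$, and let $z$ be a value of $\xi_B$. Let $y'$ attain the maximum in \eqref{eq:bell} at $\phi_h(y_h)+z$. Since $\|z\|\le b$, appending $y'$ keeps the sequence greedy, so $y'$ lies in a cell $B'$. Choose $(B',y_h,y')$ in \eqref{eq:rec}. By the induction hypothesis,
\[
p_h(y_h)+f_h(B,z)\ge\tV_{h+1}(\phi_h(y_h)+z)-(H-h-1)H\omega .
\]
Take the expectation over $z=\xi_B$. By Lemma~\ref{lem:cellnoise}, replacing $\xi_B$ by $\sigma G_h(y_h)$ on the right costs at most $H\omega$. Adding $r_h\cdot y_h$ gives \eqref{eq:complete}. The lemma follows from the case $h=1$ and \eqref{eq:root}.
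\end{proof}

\subsection{The reserve implements the recursion}

Call a vector $w=(w_j)$, indexed by all reference paths, an \emph{$h$-reserve} if $w\ge0$, $\sum_jw_j=\theta$, and $w_j=\delta$ for all $j\in J_g$ with $g\ge h$.

\begin{lemma}\label{lem:sound}
Let $B$ be a cell of period $h$, let $y\in B$, and let $w$ be an $h$-reserve. Then $Y=(1-\theta)y+\sum_jw_j\tau^j_h$ lies in $\cY$ and satisfies
\[
\tQ_h(Y)\ge(1-\theta)\hat Q_h(y,B)+\sum_jw_j\big(r_h\cdot\tau^j_h+F_{>h}(\tau^j)\big)-(H-h)H\omega .
\]
\end{lemma}

\begin{proof}
The point $Y$ is a convex combination of points of $\cY$, and $\|Y-y\|\le2\theta$. For $h=H$ the claim holds with equality. Let $h<H$ and assume the claim for $h+1$.

Fix a value $z$ of $\xi_B$, and let $(B',y^+,y')$ attain $f_h(B,z)$. Put $u_j=a_j(y^+)-a_j(y)$ for $j\in J_h$, and $u_j=0$ for all other $j$. Then $y^+-y=\sum_ju_j\tau^j_h$ and $|u_j|\le\delta$. Moreover $\sum_ju_j=0$, because $y$, $y^+$ and all $\tau^j_h$ have total mass one. Hence $w'=w-(1-\theta)u$ is an $(h+1)$-reserve. It satisfies
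\begin{align}
Y&=(1-\theta)y^++\sum_jw'_j\tau^j_h,\label{eq:book}\\
\sum_jw'_jF_{>h}(\tau^j)&=\sum_jw_jF_{>h}(\tau^j)-(1-\theta)\big(p_h(y^+)-p_h(y)\big).\label{eq:price}
\end{align}
Let $Y'=(1-\theta)y'+\sum_jw'_j\tau^j_{h+1}$. By \eqref{eq:book},
\[
\mu(Y')-\phi_h(Y)-(1-\theta)z=(1-\theta)\big(\mu(y')-\phi_h(y^+)-z\big)+\sum_jw'_je_{h+1}(\tau^j).
\]
Use the action $Y'$ in \eqref{eq:bell}, and apply the triangle inequality and the induction hypothesis. Writing $\eta=(H-h-1)H\omega$, we obtain
\begin{align*}
&\tV_{h+1}\big(\phi_h(Y)+(1-\theta)z\big)\\
&\quad\ge(1-\theta)\Big(\hat Q_{h+1}(y',B')-\Lambda_{h+1}\|\mu(y')-\phi_h(y^+)-z\|\Big)+\sum_jw'_jF_{>h}(\tau^j)-\eta\\
&\quad=(1-\theta)\big(f_h(B,z)+p_h(y^+)\big)+\sum_jw'_jF_{>h}(\tau^j)-\eta\\
&\quad=(1-\theta)\big(f_h(B,z)+p_h(y)\big)+\sum_jw_jF_{>h}(\tau^j)-\eta .
\end{align*}
The last step is \eqref{eq:price}. Take the expectation over $z=\xi_B$. By Lemma~\ref{lem:cellnoise}, replacing $(1-\theta)\xi_B$ by $\sigma G_h(Y)$ on the left costs at most $H\omega$. Adding $r_h\cdot Y$ completes the induction.
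\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\paragraph{Accuracy.} Let $Y$ be the point formed in Algorithm~\ref{alg}, and put $\Gamma=\tQ_1(Y)-\Lambda_1\|\mu(Y)-x\|$. Apply Lemma~\ref{lem:sound} with $h=1$ and all $w_j=\delta$. By the triangle inequality and $\tau^j\in\cK$,
\[
\Gamma\ge(1-\theta)\hat V+\delta\sum_jF(\tau^j)-H^2\omega\ge(1-\theta)\hat V+\theta(\VLP-4H^2b)-H^2\omega .
\]
We have $4\theta b\le4\sigma/\sqrt m\le\omega$, taking $C\ge4$ in the definition of $\omega$. Also $\VLP\ge\tV_1(x)\ge\Gamma$. Therefore
\[
\tV_1(x)\ge\Gamma\ge(1-\theta)\hat V+\theta\tV_1(x)-2H^2\omega .
\]
With Lemma~\ref{lem:complete} and $\theta\le1/2$, this gives
\[
|\hat V-\tV_1(x)|\le4H^2\omega,\qquad\Gamma\ge\tV_1(x)-3H^2\omega .
\]
Since $N\ge m$, we have $\eta_N\le CH^2\omega$. Lemma~\ref{lem:compare} now yields both error bounds.

\paragraph{Computing the reference paths.} We follow \cite{ak}. After linearizing the norms, $\cK$ is the projection of a polytope in $\cO(SH)$ variables with a description of polynomial size. All reference paths will be projections of its vertices, so they have polynomial bit length.

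To find a basis of $\mathrm{span}\,\cK_h$, maximize and minimize over $\cK_h$ each vector in a basis of the orthogonal complement of the vectors found so far. A nonzero optimum supplies a new basis vector. If all optima vanish, the basis is complete.

Next, maximize and minimize each coordinate $a_j$ over $\cK_h$. If some vertex has $|a_j|>2$, let it replace $\tau^j$, and repeat. Fix $|J_h|$ of the standard coordinates that parametrize the span. Each replacement more than doubles the absolute determinant of the basis in these coordinates. This determinant is a nonzero rational of polynomial bit length, so the number of replacements is polynomial.

\paragraph{Running the recursion.} The law of each $\xi_B$ is computed by at most $m$ convolutions on $(m+1)^S$ points. The recursion solves at most $H(4m^2)^{4S}(m+1)^S$ LPs. The numbers $W_{h+1}(B')$ enter them only as additive constants. Hence all $W_h(B)$ have a common denominator: the product of the denominators of all LP values and all probabilities. Its bit length is $m^{\cO(S)}L^{\cO(1)}$. Since $H\le m$, the total time is $m^{\cO(S)}L^{\cO(1)}$. \qed

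\subsection{Completion of the proof}\label{app:final}

If a policy produces states $X_h$ and actions $Y_h$, its optimality gap equals
\begin{equation}\label{eq:pdl}
\E\sum_h\big(V^N_h(X_h)-Q^N_h(Y_h)\big).
\end{equation}

\emph{Finite horizon.} Take $m=\lceil(C_0S^{3/2}H^3/\varepsilon)^4\rceil$, which is at least $4SH$. By Proposition~\ref{prop}, applied to the remaining periods, each term of \eqref{eq:pdl} is at most $\varepsilon\sigma/H$.

\emph{Discounted.} Let $\varepsilon'=\varepsilon(1-\beta)/2$, and let $H'$ be the least integer with $\beta^{H'}/(1-\beta)\le\varepsilon'/N$. Then
\[
H'=\cO\Big(\frac1{1-\beta}\log\frac{2N}{\varepsilon(1-\beta)}\Big).
\]
In every period, call the planner on the $H'$-period instance with rewards $\beta^{h-1}r\in[0,1]$, using $m=\lceil(C_0S^{3/2}H'^2/\varepsilon')^4\rceil$. Truncation lowers $V^N_1$ and $Q^N_1$ by amounts in $[0,\varepsilon'\sigma]$. So the $h$-th term of \eqref{eq:pdl} is at most $2\beta^{h-1}\varepsilon'\sigma$, and the sum is at most $\varepsilon\sigma$.

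In both cases the first call gives the value estimate, and Proposition~\ref{prop} gives the running time. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We reduce from the truth of quantified Boolean formulas, which is PSPACE-complete \cite{sm}. Rewards in this appendix are totals over all arms. Choose an integer $d$ with $q:=\beta^d\le1/6$.

\subsection{A betting game}

Given a closed formula $\psi$, write
\[
\exists v_0\,\big[(v_0\wedge\psi)\vee(\neg v_0\wedge\neg\psi)\big]
\]
in prenex form, with variables $v_0,\dots,v_{n-1}$ and quantifier-free part $\chi$. Exactly one value $v^*$ of $v_0$ makes the rest of the formula true, namely the truth value of $\psi$.

A \emph{queue automaton} has a finite control and a queue of $\ell$ bits. In each \emph{tick} it removes the front bit and reads a fair coin. It then appends a bit, updates its control, and emits three bits $o_0,o_1,o_2$. Such an automaton can simulate a single-tape probabilistic Turing machine with polynomial overhead: it stores the tape, with marks for the head and the end, in blocks of bits, and rotates the queue once per step. Hence one fixed automaton, started with a padded encoding of the prenex formula in its queue, behaves as follows.
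\begin{itemize}[leftmargin=1.5em]
\item It draws $v_0,\dots,v_{n-1}$ in this order, each as the coin of one tick. It draws $v_0$ in tick $1$, keeping it in the control until it can be written down.
\item In a tick that draws an existential variable with value $v$, it emits $o_v=1$ and $o_{1-v}=0$. In all other ticks it emits $o_0=o_1=1$.
\item It then evaluates $\chi$. It emits $o_2=1$ in tick $T$ if $\chi$ is true, and $o_2=0$ in every other case, including all later ticks.
\end{itemize}
The numbers $\ell$ and $T$ are polynomial in $|\psi|$ and computable in polynomial time. By padding the running time, we make $T$ independent of the coins.

A \emph{token} plays the following game. Before the coin of each tick it places a bet $v\in\{0,1\}$. It dies in that tick if $o_v=0$. It wins if it is alive when $o_2=1$. The token sees all past coins.

At an existential variable, the token survives with probability $1/2$, and the variable then equals its bet. At a universal variable, the value is uniform. Let $n_\exists$ be the number of existential variables. By backward induction, the best winning probability after the first bet $v$ is $2^{-n_\exists}g(v)$. Here $g(v)$ is obtained from $\chi$, with $v_0=v$, by maximizing over existential variables and averaging over universal ones.

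We have $g(v^*)=1$. If $v_0=1-v^*$, the universal player has a winning strategy, and the coins follow it with probability at least $2^{-n}$. So $g(1-v^*)\le1-2^{-n}$. The two winning probabilities therefore differ by at least $4^{-n}$.

\subsection{Arms that run a program}

The $N=2KR$ arms form $2K$ groups of $R$ arms, where $K\ge3$ is a constant and $R$ is odd. The budget is $KR$. There are three kinds of group.
\begin{itemize}[leftmargin=1.5em]
\item $K$ \emph{ballast} groups, with a single local state.
\item $K-1$ \emph{registers}, with local states on and off. The value $c_i\in\{0,\dots,R\}$ of register $i$ is its number of arms that are on.
\item One \emph{token} group, with local states $0$, $1$ and dead. Arms in states $0$ and $1$ are \emph{live}.
\end{itemize}
The state of an arm consists of its group, its local state and a clock modulo $dI$. All clocks start at $0$ and advance by one in each period. At clock value $d(j-1)$ the arms execute the $j$-th of $I$ fixed instructions. In all other periods, rewards are zero and local states do not change.

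An instruction classifies each arm, according to its state, as \emph{high}, \emph{middle} or \emph{low}. Pulling it earns $1$, $1/2$ or $0$ respectively. An arm that is not pulled earns $0$. Unless stated otherwise, an arm is low and keeps its local state. The instructions are as follows, where $i,j,l$ are distinct registers.
\begin{itemize}[leftmargin=1.5em]
\item \textsc{Add}$(i,j,l)$. The off arms of $i$ and $j$, and $K-2$ ballast groups, are high. The arms of $l$ are middle, and each becomes on exactly when it is pulled.
\item \textsc{Sub}$(i,j,l)$. The off arms of $i$, the on arms of $j$, and $K-1$ ballast groups are high. The arms of $l$ behave as in \textsc{Add}.
\item \textsc{Coin}$(l)$. Each arm of $l$ becomes on or off with probability $1/2$, whatever its action.
\item \textsc{Bet}. A live token that receives action $a$ moves to local state $a$.
\item \textsc{Test}$_v(i)$. The off arms of $i$ and $K-1$ ballast groups are high. A token in local state $v$ dies unless it is pulled.
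\item \textsc{Pay}$(i)$. The off arms of $i$ and $K-1$ ballast groups are high. Live tokens are middle.
\end{itemize}

\begin{lemma}\label{lem:priority}
An optimal action never pulls an arm while leaving an arm of a higher class unpulled.
\end{lemma}

\begin{proof}
Otherwise, exchange the actions of the two arms. This gains at least $1/2$ at once. Afterwards give every arm the actions it would have received without the exchange, which can be done by simulating the original system. Only the two arms are affected. They lose at most $2\sum_{j\ge1}q^j\le2/5$ in total, a contradiction.
\end{proof}

We may thus restrict attention to policies that respect the classes.

In \textsc{Add} there are $KR-c_i-c_j$ high arms, and in \textsc{Sub} there are $KR-c_i+c_j$. So these instructions set $c_l$ to $c_i+c_j$ and $c_i-c_j$ respectively, clipped to $[0,R]$.

In \textsc{Test} and \textsc{Pay} there are $KR-c_i$ high arms, which leaves $c_i$ pulls. In \textsc{Test} the controller may spend them on any set of at most $c_i$ tokens, and spend the rest on the remaining ballast group. In \textsc{Pay} each live token earns $1/2$, up to $c_i$ tokens. In \textsc{Bet} the controller may pull any set of tokens.

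Consequently, neither the register values nor the rewards of arms outside the token group depend on the controller's remaining choices. Only the \emph{token reward} does.

\subsection{Simulating the automaton}

Let $A\ge1$ be an integer with $4^\ell A\le R$, and put $D=4^{\ell-1}A$. Initially there are $A$ live tokens. Four registers hold the constants $0$, $A$, $D$ and $(R-1)/2$ and are never overwritten. Adding $0$ copies a register, and $\min\{u,v\}=u-(u-v)^+$. A bit is stored as $0$ or $A$. Negation is $A-u$ and conjunction is a minimum, so a fixed list of instructions evaluates the transition function of the automaton.

The queue $b_{\ell-1},\dots,b_0$, with front $b_{\ell-1}$, is stored as
\[
c=2A\sum_{i=0}^{\ell-1}b_i4^i .
\]
If the front bit is $0$ then $c<D$, and if it is $1$ then $c\ge2D$. Hence $f=\min\{D,(c-D)^+\}$ equals $Db_{\ell-1}$, and $\min\{A,f\}$ is the front bit in stored form. After removing the front bit and appending $b'$, the code is $4(c-2f)+2Ab'$. All these values are at most $4^\ell A\le R$.

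\textsc{Coin} produces a register value $Z\sim\mathrm{Bin}(R,1/2)$. From it we compute
\[
\min\{A,(Z-(R-1)/2)^+\}.
\]
The bit $\mathbf 1\{Z>R/2\}$ is fair, because $R$ is odd. The computed value is the stored form of this bit unless $0<Z-(R-1)/2<A$. We call a tick with this exception \emph{bad}. Each value of $Z$ has probability at most $1/\sqrt R$, so a tick is bad with probability at most $A/\sqrt R$.

One tick is the following program: \textsc{Bet}; \textsc{Coin}; the arithmetic above; \textsc{Test}$_0$ on the register holding $o_0$; \textsc{Test}$_1$ on the register holding $o_1$; and \textsc{Pay} on the register holding $o_2$. The program does not depend on $\psi$, $\ell$, $A$ or $R$. This fixes $I$, $K$ and the arm. The formula enters only through $N$ and the initial counts.

\subsection{The first action decides the formula}

Consider the \emph{ideal} process, in which the automaton always receives the bit $\mathbf 1\{Z>R/2\}$. In it, every \textsc{Test} and \textsc{Pay} leaves either $0$ or $A$ pulls, and there are at most $A$ live tokens. So the tokens play the betting game without competing for pulls. A win pays $\frac12q^{TI-1}$ after discounting. A token with first bet $v^*$ is therefore worth at least
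\[
\zeta:=q^{TI}4^{-n}
\]
more than a token with the other first bet.

The real and ideal processes agree until the first bad tick, so a strategy for either can be copied in the other until then. The token reward from tick $t$ on is at most $\frac A2q^{t-1}/(1-q)$. For any given first action, the optimal token rewards of the two processes thus differ by at most
\[
\sum_{t\ge1}\frac A{\sqrt R}\cdot\frac A2\cdot\frac{q^{t-1}}{1-q}\le\frac{A^2}{\sqrt R}.
\]

The first instruction is \textsc{Bet}, in which every feasible action respects the classes. Call a first action $y$ \emph{wrong} if it gives the bet $1-v^*$ to at least half of the live tokens. Comparing it with an action that gives $v^*$ to all of them, we get
\[
N\big(V^N_1(x)-Q^N_1(y)\big)\ge\frac{A\zeta}2-\frac{2A^2}{\sqrt R}.
\]

Take $\sqrt R=2^p+1\ge\max\{4^\ell,16/\zeta\}$ and $A=\lfloor\zeta\sqrt R/8\rfloor$. Then $4^\ell A\le R$ and $A\ge\zeta\sqrt R/16$. The right side above is at least $A\zeta/4\ge\zeta^2\sqrt R/64$. Since $N=2KR\ge R$, every wrong action satisfies
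\[
V^N_1(x)-Q^N_1(y)\ge\frac{\zeta^2}{128K\sqrt N}.
\]

Now $\log(1/\zeta)$ is polynomial in $|\psi|$. For fixed $\delta$, we can therefore take $p$ polynomial in $|\psi|$ and large enough that also $2^{-(\log N)^\delta}\le\zeta^2/(400K)$. The integer $N$ and the initial counts are then computable in polynomial time.

An action that meets the bound of the theorem is not wrong, so its majority bet is the truth value of $\psi$. A random action that meets the bound in expectation is wrong with probability at most $128/400<1/3$, by Markov's inequality. \qed

\section{Proof of Theorem~\ref{thm:law}}\label{app:law}

By Lemma~\ref{lem:compare}, it suffices to prove that
\[
\lim_{u\downarrow0}\frac{\VLP-\tV^u_1(x)}{u}=\gamma .
\]
The bounds on $\gamma$ were noted after \eqref{eq:sandwich}.

\subsection{Upper bound}

Fix $t>0$, an adapted fluid solution $z$ and an adapted path $Y$. For $u<t$, let $\lambda=u/t$ and $Y'=(1-\lambda)z+\lambda Y$. The defects are affine in the path and vanish at $z$. Hence
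\[
e_h(Y')-uG_{h-1}(Y'_{h-1})=\lambda\big(e_h(Y)-tG_{h-1}(z_{h-1})\big)+u\big(G_{h-1}(z_{h-1})-G_{h-1}(Y'_{h-1})\big).
\]
We have $\|Y'_{h-1}-z_{h-1}\|\le2\lambda$, and both vectors are independent of the Gaussian vectors of period $h-1$. By Lemma~\ref{lem:noise}(a), the last term has expected norm at most $u\sqrt{2S\lambda}$. Use $Y'$ in \eqref{eq:gauss} and optimize over $Y$. This gives
\[
\VLP-\tV^u_1(x)\le\lambda\Psi(t,z)+u\sqrt{2S\lambda}\,\LS .
\]
Divide by $u$ and let $u\downarrow0$. The upper limit is at most $\Psi(t,z)/t$, and hence at most $\gamma$.

\subsection{Lower bound}

We need to approximate a nearly optimal path by a fluid solution without looking into the future.

\begin{lemma}[Causal projection]\label{lem:causal}
For every finite $T\le H$ and every $\eta\in(0,1)$ there is $\kappa>0$ with the following property. If $Y$ is adapted and $\E[\VLP-F(Y)]\le\kappa$, then some adapted fluid solution $z$ satisfies
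\[
\mathbb P\Big(\max_{h\le T}\|Y_h-z_h\|>\eta\Big)\le\eta .
\]
\end{lemma}

\begin{proof}
In the product topology, $\cY^H$ is compact and $F$ is continuous. The set $\cZ$ is convex and compact, and by Lemma~\ref{lem:lip} it is the set of maximizers of $F$. Let $\cZ_T\subset\R^{2ST}$ be its projection on the first $T$ periods. Let $M$ be the affine hull of $\cZ_T$, and let $z^\circ$ be a point in the relative interior of $\cZ_T$.

Define an affine map $\Pi:\R^{2ST}\to M$ by going through the scalar coordinates in time order. If on $M$ a coordinate is an affine function of the earlier ones, output that function of the earlier outputs. Otherwise copy the input coordinate. Then $\Pi$ is the identity on $M$. It is also causal: its first $h$ blocks depend only on the first $h$ blocks of the input.

The map $\Pi_\eta=(1-\eta/3)\Pi+(\eta/3)z^\circ$ is causal as well. It sends $\cZ_T$ into the relative interior of $\cZ_T$, and it moves each block of a point of $\cZ_T$ by at most $2\eta/3$. By continuity, there is an open set $O\supset\cZ_T$ on which $\Pi_\eta$ takes values in $\cZ_T$ and moves each block by less than $\eta$.

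By compactness, there is $\kappa'>0$ such that $F(\tau)>\VLP-\kappa'$ implies $(\tau_1,\dots,\tau_T)\in O$. Put $\kappa=\eta\kappa'$. By Markov's inequality, $(Y_1,\dots,Y_T)\in O$ with probability at least $1-\eta$.

Set $z_h=(\Pi_\eta Y)_h$ as long as $h\le T$ and the resulting prefix extends to an element of $\cZ$. From the first period in which this fails, follow an extension in $\cZ$ of the last valid prefix. To make the choice measurable, take the unique extension minimizing $\sum_h2^{-h}\|z_h\|_2^2$. The process $z$ is adapted and takes values in $\cZ$. On the event $(Y_1,\dots,Y_T)\in O$, it agrees with $\Pi_\eta Y$ up to period $T$.
\end{proof}

Let $Y^u$ be an adapted path that attains the supremum in \eqref{eq:gauss}, at noise level $u$, up to an error $u^2$. By the triangle inequality and \eqref{eq:sandwich},
\[
\E[\VLP-F(Y^u)]\le2u\sqrt S\LS+u^2\longrightarrow0 .
\]
Fix $T$ and $\eta$. For all small $u$, Lemma~\ref{lem:causal} provides an adapted fluid solution $z^u$. Use $Y^u$ in the definition of $\Psi(u,z^u)$, and apply Lemma~\ref{lem:noise}(a):
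\begin{align*}
\gamma\le\frac{\Psi(u,z^u)}u
&\le\frac{\VLP-\tV^u_1(x)}u+u+\sqrt S\sum_h\Lambda_{h+1}\,\E\|Y^u_h-z^u_h\|^{1/2}\\
&\le\frac{\VLP-\tV^u_1(x)}u+u+\sqrt S\Big(3\sqrt\eta\,\LS+\sqrt2\sum_{h>T}\Lambda_h\Big).
\end{align*}
Let $u\downarrow0$, then $\eta\downarrow0$, and finally $T\uparrow H$. The lower limit is at least $\gamma$. \qed

\end{document}
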